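\documentclass[10pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\IExt}{\mathcal{E}xt}
\newcommand{\IHom}{\mathcal{H}om}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Jac}{\mathrm{J}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\lrarr}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
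\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[On the LLSvS eightfold and smooth cubic surfaces]
{On the Lehn--Lehn--Sorger--van Straten eightfold and smooth cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shinder and Soldatenkov proved that the symplectic eightfold $Z$ attached to the
twisted cubics on a cubic fourfold is birational to a component of a moduli space of
stable rank three sheaves, in a way that respects the natural two-forms.

This note gives a short proof which uses only line bundles on smooth cubic surfaces.
The tangent space to the moduli space is bounded by restricting sections to six lines,
and the two-forms are compared by computing one Chern character. We also recover the
Lagrangian subvarieties of $Z$ that come from hyperplane sections.
\end{abstract}

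\maketitle

\tableofcontents

\section{Introduction}

All varieties are complex. We fix a smooth cubic fourfold $Y\subset\bbP^5$ on which
there is no plane, and a generator $\alpha$ of $H^{3,1}(Y)$. Lehn, Lehn, Sorger and
van Straten \cite[Theorems A and B]{LLSvS} proved that the generalized twisted cubics
on $Y$ form a smooth irreducible projective tenfold $M=M_3(Y)$, and they constructed a
contraction
\begin{equation}\label{eqn_u}
u\colon M\stackrel{a}{\lrarr} Z'\stackrel{b}{\lrarr} Z
\end{equation}
onto an irreducible holomorphic symplectic eightfold. Here $a$ is a $\bbP^2$-bundle
and $b$ is a blow-up. The symplectic form $\omega$ of $Z$ is obtained by descending
the form of de Jong and Starr \cite{dJS}. In other words, it is defined by
\begin{equation}\label{eqn_omega}
u^*\omega=p_*\bigl([\cC]\cup q^*\alpha\bigr),
\end{equation}
where $\cC\subset M\times Y$ is the universal curve. Here and below, $p$ and $q$ are
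the first and second projections of a product.

The class $\alpha$ also gives a two-form on the smooth locus of every moduli space of
stable sheaves on $Y$. It is due to Kuznetsov and Markushevich \cite[Section 2]{KM},
and on the tangent space $\Ext^1(F,F)$ it is expressed through the Atiyah class of $F$:
\begin{equation}\label{eqn_sigma}
\sigma(\xi,\eta)=\int_Y\Tr(\At_F\circ\xi\circ\eta)\cup\alpha .
\end{equation}

A general twisted cubic $C$ lies on a unique linear section $S=Y\cap\bbP^3$, and the
line bundle $L=\cO_S(C)$ is generated by three sections. Let $F_L$ be the kernel of
the resulting map $\cO_Y^{\oplus3}\to L$. Our aim is a simple proof of the following
theorem of Shinder and Soldatenkov \cite[Theorem 2.8]{SS}.

\medskip
{\bf Theorem \ref{thm_main}.}
{\it The sheaves $F_L$ are Gieseker stable of rank $3$, with Hilbert polynomial
$\frac38n^4+\frac94n^3+\frac{33}8n^2+\frac94n$, and lie on a unique irreducible
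component $\cM_F$ of their moduli space. The assignment $C\mapsto F_L$ induces a
birational map $Z\dashrightarrow\cM_F$ which identifies $\omega$ with $\sigma$.}
\medskip

Each form is canonical only up to a non-zero scalar, and the last assertion is meant
in that sense, as in \cite[Lemma 2.7]{SS}. We shall see that if the same $\alpha$ is
used for both, then the scalar is a sign, apart from the customary powers of
$2\pi i$, which we suppress.

In \cite{SS} the forms are compared indirectly. The form $\sigma$ is non-degenerate
because $F_L$ lies in the Calabi--Yau subcategory of the derived category of $Y$
\cite[Theorem 4.3]{KM}, and it is proportional to $\omega$ because it extends to $Z$
and $h^{2,0}(Z)=1$. For this extension the map must be defined outside codimension
two. That requires singular cubic surfaces, their determinantal representations, and
the deformation theory of sheaves on them which are not locally free. Two later papers
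obtain biregular statements by longer arguments. Lahoz, Lehn, Macr\`i and Stellari
\cite{LLMS} treat all generalized twisted cubics and identify $Z'$ with a component of
the Gieseker moduli space. Li, Pertusi and Zhao \cite{LPZ} identify $Z$ with a moduli
space of Bridgeland stable objects.

We observe instead that the third Chern character of the family of sheaves $F_L$ is
$-[\cC]$, up to terms which annihilate $\alpha$. This turns (\ref{eqn_sigma}) into
(\ref{eqn_omega}) on any open set, however small, so singular surfaces can be
discarded from the start. We need no determinantal representations, no intermediate
moduli space of torsion sheaves and no semiorthogonal decompositions. Nor do we use
the non-degeneracy theorem of \cite{KM} or the equality $h^{2,0}(Z)=1$. That our
sheaves fill out a whole component comes down to the fact that a curve of degree three
cannot contain six lines.

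Several ingredients are borrowed, and we reprove them. The sheaves $F_L$, and the
recovery of $L$ from the double dual, appear in the work of Addington and Lehn
\cite[proof of Proposition 2]{AL}. The stability argument is a shortened form of
\cite[Lemma 2.5]{SS}. The link between $\sigma$ and the Chern character is the idea
behind the proofs of closedness in \cite[Chapter 10]{HL} and \cite{KM}. It is also
noted in \cite{KM} that on structure sheaves of rational curves $\sigma$ is
proportional to the form of de Jong and Starr.

Smooth surfaces suffice for the second theorem in the introduction of \cite{SS} as well.

\medskip
{\bf Theorem.}
{\it Let $H\subset\bbP^5$ be a general hyperplane, and let $Z_H\subset Z$ be the image
under $u$ of the curves contained in $Y_H=Y\cap H$. Then $Z_H$ is Lagrangian, and the
Abel--Jacobi map takes it birationally to the theta-divisor in the intermediate
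Jacobian $\Jac(Y_H)$.}
\begin{proof}
This is Proposition \ref{prop_Lagr} together with Theorem \ref{thm_theta}.
\end{proof}

The finer description of the Abel--Jacobi map along singular surfaces, given in
\cite[Theorem 3.3]{SS}, is neither used nor reproved here.

\section{From twisted cubics to stable sheaves}

\subsection{Twisted cubics on smooth cubic surfaces}\label{sec_smooth}

Every curve $C\in M$ spans a $\bbP^3$. Let $M^\circ\subset M$ be the dense open set
where the surface $S=Y\cap\bbP^3$ is smooth, and let $h$ denote the hyperplane class.
Besides (\ref{eqn_omega}), we use only the following description of the general fibre
of (\ref{eqn_u}); see \cite[Theorem 2.1 and Section 4]{LLSvS}.

\begin{quote}
The generalized twisted cubics on a smooth $S$ are the members of the $72$ nets
$|h+\rho|$, where $\rho$ is a root of the lattice $h^\perp\simeq E_6$. These nets are
fibres of $u$, the set $Z^\circ=u(M^\circ)$ is open, and $M^\circ\to Z^\circ$ is a
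$\bbP^2$-bundle.
\end{quote}

Thus a point of $Z^\circ$ is a pair $(S,L)$ with $L=\cO_S(C)$. It is classical
\cite[Chapter 9]{D} that $|L|$ defines a morphism $\beta\colon S\to\bbP^2$ which blows
up six points, no three on a line and not all on a conic. Since
$L=\beta^*\cO_{\bbP^2}(1)$, it is globally generated, has no higher cohomology, and
$W=H^0(S,L)$ has dimension three. Put $L'=L^{-1}(2)$.

\begin{lemma}\label{lem_mult}
The multiplication map $W\otimes H^0(S,L')\to H^0(S,L\otimes L')$ is injective.
\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_6\subset S$ be the strict transforms of the smooth conics through
five of the six points. We have $h\cdot Q_j=1$ and $L\cdot Q_j=2$, so $Q_j$ is a line
on which $L'$ is trivial.

Let $x_0,x_1,x_2$ be a basis of $W$, and suppose that $\sum x_kt_k=0$ with
$t_k\in H^0(S,L')$. On $Q_j$ the $t_k$ are constants. These constants are zero, since
the conic $\beta(Q_j)$ satisfies no linear equation. So each $t_k$ vanishes on six
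distinct lines. But $h\cdot L'=3$, hence $t_k=0$.
\end{proof}

\subsection{The rank three sheaves and their moduli space}

Sheaves on $S$ will be regarded as sheaves on $Y$, and all $\Ext$'s are taken on $Y$.
For $(S,L)\in Z^\circ$ define $F=F_L$ by the evaluation sequence
\begin{equation}\label{eqn_F}
0\lrarr F\lrarr W\otimes\cO_Y\lrarr L\lrarr0.
\end{equation}
It is torsion-free of rank $3$ and degree $0$, and $H^k(Y,F)=0$ for all $k$.
Riemann--Roch on $S$ gives the Hilbert polynomial $P(L)=\frac32(n+1)(n+2)$, so
\[
P(F)=3\binom{n+5}5-3\binom{n+2}5-P(L)=\frac38n^4+\frac94n^3+\frac{33}8n^2+\frac94n .
\]
Let $\cM$ be the moduli scheme of Gieseker stable sheaves with this Hilbert
polynomial. We compare polynomials by their values at $n\gg0$.

\begin{lemma}\label{lem_stable}
The sheaf $F$ is Gieseker stable.
\end{lemma}
\begin{proof}
We must show that $P(G)/r<P(F)/3$ for every subsheaf $G\subset F$ of rank $r=1$ or
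$2$. This is clear if $G$ has negative degree. Otherwise the non-zero map
$\det G\to\Lambda^rW\otimes\cO_Y$ forces the line bundle $\det G$ to be trivial, and
the map is a constant vector of $\Lambda^rW$. The fibre of $G$ at a general point is
then a fixed $r$-dimensional subspace $U\subset W$, so $G\subset U\otimes\cO_Y$.

The quotient $(U\otimes\cO_Y)/G$ surjects onto the subsheaf of $L$ generated by $U$,
which contains a copy of $\cO_S$. Therefore
\[
\frac{P(G)}r\le P(\cO_Y)-\frac{P(\cO_S)}r<P(\cO_Y)-\frac{P(L)}3=\frac{P(F)}3 .
\]
The strict inequality holds because $r<3$ and both $P(\cO_S)$ and $P(L)$ have leading
term $\frac32n^2$.
\end{proof}

\begin{lemma}\label{lem_tangent}
We have $\dim\Ext^1(F,F)\le8$.
\end{lemma}
\begin{proof}
Locally on $Y$ the sheaf $L$ is resolved by the Koszul complex of the two equations of
$S$, and $N_{S/Y}=\cO_S(1)^{\oplus2}$. This gives the standard identifications
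\begin{gather*}
\IHom(L,L)=\cO_S,\qquad \IExt^1(L,L)=\cO_S(1)^{\oplus2},\qquad
\IExt^k(L,\cO_Y)=0\ \text{ for }k<2,\\
\IExt^2(L,E)=E\otimes L^{-1}\otimes\det N_{S/Y}=E\otimes L',
\end{gather*}
the last of which is functorial in the coherent sheaf $E$. Since $H^1(S,\cO_S)=0$,
the local-to-global spectral sequence yields
\[
\dim\Ext^1(L,L)\le 2h^0(\cO_S(1))=8,\qquad \Ext^2(L,W\otimes\cO_Y)=W\otimes H^0(S,L').
\]

Apply $\Hom(L,-)$ to (\ref{eqn_F}) to get the exact sequence
\[
\Ext^1(L,L)\lrarr\Ext^2(L,F)\lrarr\Ext^2(L,W\otimes\cO_Y)\stackrel{e}{\lrarr}\Ext^2(L,L).
\]
By functoriality, $e$ followed by the natural map
$\Ext^2(L,L)\to H^0(\IExt^2(L,L))$ is the multiplication map of Lemma
\ref{lem_mult}. Hence $e$ is injective and $\dim\Ext^2(L,F)\le8$. Finally apply
$\Hom(-,F)$ to (\ref{eqn_F}). As $H^1(Y,F)=0$, we find that $\Ext^1(F,F)$ embeds in
$\Ext^2(L,F)$.
\end{proof}

The groups $\Ext^1(L,L)$ and $\Ext^1(F,F)$ are also compared in \cite[Lemma 2.6]{SS}.
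The vanishings quoted there embed the first group in the second. The opposite
inequality, which is the one we need, requires the injectivity of $e$.

\begin{lemma}\label{lem_open}
The assignment $(S,L)\mapsto F_L$ is an open embedding $\psi\colon Z^\circ\to\cM$.
\end{lemma}
\begin{proof}
Let $\cC^\circ\subset\cS\subset M^\circ\times Y$ be the families of the curves $C$ and
of the surfaces $S$. The first is flat and the second is smooth over $M^\circ$, so
$\cC^\circ$ is a Cartier divisor on $\cS$. Put $\cL=\cO_\cS(\cC^\circ)$. By cohomology
and base change, $\cW=p_*\cL$ is a vector bundle with fibres $W$, and there is an
exact sequence
\begin{equation}\label{eqn_family}
0\lrarr\cF\lrarr p^*\cW\lrarr\cL\lrarr0 .
\end{equation}
Since $\cL$ is flat over $M^\circ$, so is $\cF$, and its fibres are the sheaves $F_L$.
By Lemma \ref{lem_stable} it defines a morphism $M^\circ\to\cM$. This morphism is
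constant on the fibres of the $\bbP^2$-bundle $M^\circ\to Z^\circ$, so it descends to
a morphism $\psi$.

As $S$ has codimension two in $Y$, the sequence (\ref{eqn_F}) shows that
$F^{\vee\vee}=W\otimes\cO_Y$ and $F^{\vee\vee}/F=L$. Thus $F$ determines $(S,L)$, and
$\psi$ is injective. It follows that $\cM$ has dimension at least $8$ at each point of
the image, where its tangent space has dimension at most $8$ by Lemma
\ref{lem_tangent}. So $\cM$ is smooth of dimension $8$ at these points. An injective
morphism between smooth complex varieties of the same dimension is an open embedding.
\end{proof}

We let $\cM_F$ be the closure of $\psi(Z^\circ)$. By the lemma it is an irreducible
component of $\cM$, and the only one through any of our sheaves $F_L$. In particular
it is the component considered in \cite{SS}.

\subsection{Comparison of the two-forms}\label{sec_forms}

Let $B$ be a smooth quasi-projective variety and $\cE$ a coherent sheaf on
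$B\times Y$. Consider its Chern character in Hodge cohomology,
$\ch_3(\cE)\in H^3(B\times Y,\Omega^3_{B\times Y})$. Take the K\"unneth component in
$H^0(B,\Omega_B^2)\otimes H^3(Y,\Omega^1_Y)$ and pair the second factor with $\alpha$.
The result is a two-form
\[
\tau(\cE)\in H^0(B,\Omega^2_B),
\]
which equals $p_*(\ch_3(\cE)\cup q^*\alpha)$ when $B$ is projective. By construction
$\tau$ is additive in exact sequences, commutes with restriction to open subsets of
$B$, and vanishes on sheaves pulled back from $Y$. For a flat family of stable sheaves
it is the pull-back of $\pm\sigma$; the short verification is Proposition
\ref{prop_ch} in the appendix.

\begin{lemma}\label{lem_forms}
We have $\psi^*\sigma=\pm\omega$ on $Z^\circ$.
\end{lemma}
\begin{proof}
Locally over $M^\circ$, the bundle $p^*\cW$ is trivial and $\cS$ is cut out by two
linear forms, so that $\cO_\cS$ has a Koszul resolution with terms $q^*\cO_Y(-2)$,
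$q^*\cO_Y(-1)^{\oplus2}$ and $q^*\cO_Y$. Hence $\tau(p^*\cW)=\tau(\cO_\cS)=0$. From
(\ref{eqn_family}) and the sequence $0\to\cO_\cS\to\cL\to\cL|_{\cC^\circ}\to0$ we get
\[
\tau(\cF)=-\tau(\cL)=-\tau(\cL|_{\cC^\circ}).
\]

Extend $\cL|_{\cC^\circ}$ in any way to a coherent sheaf $\cE$ on $\cC$. It is
invertible on a dense open subset of $\cC$, which has codimension three in
$M\times Y$. The leading term of the Chern character of a sheaf is its support cycle
\cite[Theorem 18.3]{F}, so $\ch_3(\cE)=[\cC]$. By (\ref{eqn_omega}) this means that
$\tau(\cE)=u^*\omega$, and therefore $\tau(\cF)=-u^*\omega$ on $M^\circ$.

On the other hand $\tau(\cF)=\pm u^*\psi^*\sigma$ by Proposition \ref{prop_ch}. The
lemma follows because $u\colon M^\circ\to Z^\circ$ is smooth and surjective.
\end{proof}

\begin{thm}\label{thm_main}
The sheaves $F_L$ are Gieseker stable of rank $3$, with Hilbert polynomial
$\frac38n^4+\frac94n^3+\frac{33}8n^2+\frac94n$, and lie on a unique irreducible
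component $\cM_F$ of their moduli space. The assignment $C\mapsto F_L$ induces a
birational map $Z\dashrightarrow\cM_F$ which identifies $\omega$ with $\sigma$.
\end{thm}
\begin{proof}
Combine Lemmas \ref{lem_stable}, \ref{lem_open} and \ref{lem_forms}.
\end{proof}

Although the proof did not use it, $F_L$ does lie in the Calabi--Yau subcategory
$\cA_Y=\langle\cO_Y,\cO_Y(1),\cO_Y(2)\rangle^\perp$. Indeed, for a smooth $C\in|L|$
the restriction $H^*(\cO_S(k))\to H^*(\cO_C(k))$ is bijective for $k=0,1$. So $L^{-1}$
and $L^{-1}(1)$ have no cohomology, and neither do their Serre duals $L(-1)$ and
$L(-2)$. By (\ref{eqn_F}) the same holds for $F_L(-1)$ and $F_L(-2)$.

\section{Twisted cubics in a hyperplane section}

Let $H\subset\bbP^5$ be a general hyperplane, so that $Y_H$ is smooth. The curves
lying in $H$ form the preimage $M_H$ of $\Gr(4,5)\subset\Gr(4,6)$ under the map that
sends a curve to its span. We apply Kleiman's transversality theorem
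\cite[III.10.8]{H} to $M$ and to a smooth stratification of $M\setminus M^\circ$. It
shows that $M_H$ is smooth of pure dimension six and that $M_H^\circ=M_H\cap M^\circ$
is dense in it. Now $M_H^\circ$ is a $\bbP^2$-bundle over $Z_H^\circ=Z_H\cap Z^\circ$.
Hence $Z_H^\circ$ is smooth of pure dimension four, and it is dense in $Z_H=u(M_H)$.

\subsection{Vanishing of the symplectic form}

We repeat the familiar argument for the surface of lines on $Y_H$, an example due to
Voisin \cite{V}.

\begin{prop}\label{prop_Lagr}
The form $\omega$ vanishes on $Z_H^\circ$, so $Z_H$ is Lagrangian.
\end{prop}
\begin{proof}
The universal curve over $M_H$ lies in $M_H\times Y_H$. By (\ref{eqn_omega}) and the
projection formula, the class of $u^*\omega|_{M_H}$ is the image of $\alpha|_{Y_H}$
under this correspondence. But $\alpha|_{Y_H}\in H^{3,1}(Y_H)=0$. As $M_H$ is smooth
and projective, the form $u^*\omega|_{M_H}$ is zero, and so is $\omega|_{Z_H^\circ}$.
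\end{proof}

\subsection{The theta-divisor}

Clemens and Griffiths \cite{CG} proved that the lines on $Y_H$ form a smooth
irreducible surface $X$, and that the map
\[
\delta\colon X\times X\to\Jac(Y_H),\qquad (l_1,l_2)\mapsto\AJ(l_1-l_2),
\]
is generically finite of degree six onto a theta-divisor $\Theta$. The morphism
$M_H^\circ\to\Jac(Y_H)$ given by $C\mapsto\AJ(C-h^2)$ is constant on each net, so it
descends to $\AJ\colon Z_H^\circ\to\Jac(Y_H)$. The degree count below is the one in
\cite[Theorem 3.3]{SS} and \cite[Remark 2.3]{BBF}; see also \cite{B}.

\begin{thm}\label{thm_theta}
The variety $Z_H$ is irreducible, and $\AJ$ maps $Z_H^\circ$ birationally to $\Theta$.
\end{thm}
\begin{proof}
Let $T\subset X\times X$ be the dense open set of pairs of disjoint lines whose span
cuts out a smooth surface $S$. For such a pair $l_1-l_2$ is a root, so we can define
\[
g\colon T\to Z_H^\circ,\qquad (l_1,l_2)\mapsto\bigl(S,\cO_S(h+l_1-l_2)\bigr).
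\]
This is a morphism, because sections of these line bundles extend locally over $T$ and
give local lifts to $M_H^\circ$. A smooth cubic surface has $27\cdot16$ ordered pairs
of disjoint lines, and the Weyl group, which permutes the lines, is transitive on the
$72$ roots. So every fibre of $g$ has $27\cdot16/72=6$ points. In particular $g$ is
surjective and $Z_H$ is irreducible. Since $\AJ\circ g=\delta|_T$ and both $g$ and
$\delta$ have degree six, $\AJ$ is a dominant map of degree one to $\Theta$.
\end{proof}

\appendix

\section{The two-form of a family of sheaves}

We use three standard properties of the Atiyah class
$\At_\cF\in\Ext^1(\cF,\cF\otimes\Omega^1_{B\times Y})$ of a coherent sheaf on
$B\times Y$, with $B$ smooth and quasi-projective; see \cite[Section 10.1]{HL}. All
signs depend only on conventions.

\begin{enumerate}
\item The Chern character is given by $\ch_k(\cF)=\pm\frac1{k!}\Tr(\At_\cF^k)$.
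\item The trace of a product of elements of
$\Ext^1(\cF,\cF\otimes\Omega^1_{B\times Y})$ is invariant under cyclic permutations.
(The sign from the $\Ext$-degree cancels the sign from the exterior product.)
\item Write $\At_\cF=A_B+A_Y$ according to
$\Omega^1_{B\times Y}=p^*\Omega^1_B\oplus q^*\Omega^1_Y$, and suppose that $\cF$ is
flat over $B$, with fibre $F$ at $t\in B$. On $\{t\}\times Y$, the class $A_Y$
restricts to $\At_F$, and $A_B$ restricts to the Kodaira--Spencer map
$\kappa\colon T_tB\to\Ext^1(F,F)$.
\end{enumerate}

\begin{prop}\label{prop_ch}
Let $\cF$ be a $B$-flat family of stable sheaves on $Y$ whose classifying map
$\varphi$ takes values in the smooth locus of the moduli space. Then the form
$\tau(\cF)$ of Section \ref{sec_forms} equals $\pm\varphi^*\sigma$.
\end{prop}
\begin{proof}
Expand $(A_B+A_Y)^3$. By (1) and (2), the part of $\ch_3(\cF)$ with coefficients in
$p^*\Omega_B^2\otimes q^*\Omega^1_Y$ is $\pm\frac12\Tr(A_YA_B^2)$. To evaluate
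$\tau(\cF)$ on $v,w\in T_tB$, we restrict this class to $\{t\}\times Y$, contract it
with $v\wedge w$ and pair it with $\alpha$. By (3) the result is
\[
\pm\frac12\int_Y\Tr\Bigl(\At_F\circ\bigl(\kappa(v)\circ\kappa(w)-\kappa(w)\circ\kappa(v)\bigr)\Bigr)\cup\alpha
=\pm\sigma\bigl(\kappa(v),\kappa(w)\bigr),
\]
because $\sigma$ is skew-symmetric. It remains to note that $\kappa=d\varphi_t$.
\end{proof}

\end{document}
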